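\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DC}{\operatorname{DC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}

\begin{document}
\begin{frontmatter}
\title{The Vieira--Budroni Conjecture for Long Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the probability that a machine with $d$ states prints a prescribed word of deterministic complexity $m>d$. Vieira and Budroni conjectured that no such word is easier to print than $0^{m-1}1$, and in particular that the probability is always less than $1/e$. For each $d$ we prove their conjecture for all words with $m$ sufficiently large. For $m>60d$ we obtain the bound $d/(e(m-60d))$, which is asymptotically sharp. We further prove the bound $1/e$ for infinite words, and for all words longer than an explicit threshold of order $d^2\log d$. The remaining cases of the conjecture are not settled.
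\end{abstract}
\end{frontmatter}

\section{Introduction}

Fix a finite alphabet $\Sigma\supseteq\{0,1\}$. A \emph{machine of order $d$} is a family of entrywise nonnegative $d\times d$ matrices $T_c$, $c\in\Sigma$, whose sum is stochastic. When in state $x$, the machine prints the letter $c$ and passes to state $y$ with probability $T_c(x,y)$. These machines, also known as hidden Markov models, describe classical devices with finite memory, and bounds on what they can print serve as benchmarks for quantum devices \cite{BVW,VB,WBN}. The most basic problem is to determine how likely such a machine can be to print a prescribed word.

We write $X_0,X_1,\ldots$ for the successive states, $W$ for the infinite word that is printed, and $\PP_x$ for their law when $X_0=x$. For a finite word $w$, the set of infinite words beginning with $w$ is denoted by $[w]$, and we abbreviate $\PP_x(W\in[w])$ to $\PP_x[w]$.

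\begin{definition}
For a finite word $a$, we let $\Omega(a,d)$ be the maximum of $\PP_x[a]$ over all machines of order $d$ and all states $x$.
\end{definition}

\begin{definition}
The \emph{deterministic complexity} $\DC(a)$ of a finite or infinite word $a$ is the least value of $|u|+|v|$ such that $v$ is nonempty and $a$ is a prefix of (or is equal to) $uv^\infty=uvvv\cdots$. If there are no such $u$ and $v$, then $\DC(a)=\infty$.
\end{definition}

It is shown in \cite{VB} that $\Omega(a,d)=1$ precisely when $d\ge\DC(a)$. The \emph{one-tick word} $0^{m-1}1$ has complexity $m$. Refining a construction of \cite{BVW}, Vieira and Budroni \cite{VB} introduced a family of machines for printing it, the \emph{enhanced multicyclic models}, which consist of cycles of equal length placed in series. Let $E(m,d)$ be the largest probability of $0^{m-1}1$ in that family, for order $d<m$. They showed that $E(m,d)<1/e$, and made the following conjecture for $\Sigma=\{0,1\}$.

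\begin{conjecture}[Vieira and Budroni, {\cite[Conjecture 1]{VB}}]\label{conj}
If $\DC(a)=m>d$, then $\Omega(a,d)\le E(m,d)$. In particular, $\Omega(a,d)<1/e$.
\end{conjecture}

The evidence in \cite{VB} is a numerical survey of all words of length at most $10$. For the one-tick word and small $d$, upper bounds have been computed by convex optimisation in \cite{WBN}. That word corresponds to a hitting time, and Norris, Peres and Zhai \cite{NPZ} proved that a Markov chain with $n$ states first hits a given state at time $t>n$ with probability at most $n/t$. This has the conjectured order of magnitude, but it is too large by a factor of about $e$.

\begin{example}\label{ex:cycle}
Let $k=\lceil m/d\rceil$. Arrange $d$ states in a cycle, and let every transition print $0$, except that the last state prints $1$ with probability $1/k$. Choose the initial state so that the $m$th letter is printed from the last state. This is an enhanced multicyclic model with one cycle, and it prints $0^{m-1}1$ with probability
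$$g_k=\frac1k\Big(1-\frac1k\Big)^{k-1}.$$
Hence $E(m,d)\ge g_k>1/(ek)>d/(e(m+d))$.
\end{example}

If a run of a machine prints the one-tick word, then inserting a closed walk before the tick delays the tick, and the new run fails. As the next example shows, general words do not have this property.

\begin{example}\label{ex:insert}
The word $0100$ has complexity $3$. Consider a machine with two states, in which the transitions $x\to x$ and $x\to y$ print $0$, while $y\to x$ prints $1$. The run $xyxxx$ prints $0100$. If we insert the closed walk $xyxx$ at its beginning, we obtain a run that prints $0100100$, and so succeeds as well.
\end{example}

In Section \ref{sec:large} we prove the following theorem. Together with Example \ref{ex:cycle}, it confirms Conjecture \ref{conj} for each $d$ and all words, apart from finitely many values of $\DC(a)$.

\begin{theorem}\label{thm:exact}
There is a number $K$, depending only on $d$ and $\Sigma$, such that every finite word $a$ with $\DC(a)=m\ge K$ satisfies
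$$\Omega(a,d)\le g_{\lceil m/d\rceil}=\Omega(0^{m-1}1,d).$$
\end{theorem}

The proof uses compactness and gives no explicit value of $K$. It rests on an explicit estimate, proved in Section \ref{sec:exc}, which is uniform in $d$. By Example \ref{ex:cycle}, the constant $e$ in it is best possible.

\begin{theorem}\label{thm:uniform}
If $a$ is a finite word with $\DC(a)=m>60d$, then
$$\Omega(a,d)\le\frac{d}{e(m-60d)}.$$
\end{theorem}

\begin{example}
How many states are needed to print a word of complexity $10^6$ with probability at least $10^{-3}$? For $d\le 2337$ the bound in Theorem \ref{thm:uniform} is less than $10^{-3}$. So at least $2338$ states are needed, whatever the word. Since $g_{368}>10^{-3}$, Example \ref{ex:cycle} shows that $2718$ states suffice for the one-tick word.
\end{example}

The second assertion of Conjecture \ref{conj} is most delicate when $\DC(a)$ is close to $d$. In Section \ref{sec:long} we prove it for infinite words. We deduce that for each $d$ it can fail for at most finitely many words.

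\begin{theorem}\label{thm:long}
Let $M=d+199$.
\begin{enumerate}
\item If $\omega$ is an infinite word with $\DC(\omega)>d$, then every machine of order $d$ satisfies $\PP_x(W=\omega)\le(1-1/M)^M<1/e$.
\item If $a$ is a finite word with $\DC(a)>d$ and $|a|\ge 50\,dM\log(12M)$, then $\Omega(a,d)<1/e$.
\end{enumerate}
\end{theorem}

These results fall short of the full conjecture. We do not prove its first assertion for $\DC(a)<K$, nor its second assertion for the words with $d<\DC(a)<3d$ that are shorter than the threshold above.

\section{Deterministic Complexity}

This section collects notation and some elementary facts. We write $w^{(t)}$ for the word obtained from $w$ by deleting its first $t$ letters. Two words are \emph{comparable} if one is a prefix of the other, and a nonempty word is \emph{primitive} if it is not a power of a shorter word. The following lemma is standard; see \cite[Chapter 1]{Lo}.

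\begin{lemma}\label{lem:words}
Every nonempty word is a power of a unique primitive word. Two nonempty words commute if and only if they are powers of the same primitive word. The $|v|$ cyclic shifts of a primitive word $v$ are distinct.
\end{lemma}

Next we express the complexity in terms of suffixes, in the spirit of \cite{SBG,VB}. Note that $\DC(a)\le|a|$.

\begin{lemma}\label{lem:suffix}
Let $a$ be a finite word and $1\le n\le|a|$. The words $a^{(0)},\ldots,a^{(n-1)}$ are pairwise incomparable if and only if $n\le\DC(a)$.
\end{lemma}

\begin{proof}
For $i<j$, let $u$ consist of the first $i$ letters of $a$, and $v$ of the next $j-i$ letters. Then $a^{(j)}$ is a prefix of $a^{(i)}$ if and only if $a$ is a prefix of $uv^\infty$.
\end{proof}

\begin{definition}
Let $\DC(a)=m$. The times $0,\ldots,m-1$ are called \emph{essential}. Given a machine with initial state $x_0$, we set $p=\PP_{x_0}[a]$ and
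$$U(x)=\sum_{t<m}\PP_{x_0}(X_t=x,\ W\in[a]).$$
\end{definition}

\begin{lemma}\label{lem:sum}
We have $\sum_xU(x)=mp$ and $U(x)\le1$. In particular, $\Omega(a,d)\le d/m$.
\end{lemma}

\begin{proof}
The identity is clear. By the Markov property and Lemma \ref{lem:suffix}, we have $U(x)\le\sum_{t<m}\PP_x[a^{(t)}]\le1$.
\end{proof}

\section{Excursions from a State}\label{sec:exc}

Our aim in this section is to replace the bound $U(x)\le1$ by $U(x)\le1/e+60p$. Until the proof of Theorem \ref{thm:uniform}, the machine is started at a fixed state $x$. The word printed between two consecutive visits to $x$ is called an \emph{excursion}. The excursions are independent, with a common law $\nu$ that is defective when $x$ is transient.

\begin{definition}
We set $\eps=\eps(x)=1-\max_v\sum_{j\ge1}\nu(v^j)$, where $v$ ranges over the primitive words.
\end{definition}

\begin{lemma}\label{lem:commute}
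For any finite or infinite word $w$, the probability that $j$ excursions are completed and together form a prefix of $w$ is at most $(1-\eps/2)^{\lfloor j/2\rfloor}$.
\end{lemma}

\begin{proof}
By independence, it suffices to treat $j=2$. Let $c_1,c_2$ be independent with law $\nu$, and let $h$ be the probability that both exist and $c_1c_2$ is a prefix of $w$. The same probability applies to $c_2c_1$. If both events occur, then $c_1c_2=c_2c_1$. So Lemma \ref{lem:words} gives
$$2h-1\le\sum_{v}\Big(\sum_{i\ge1}\nu(v^i)\Big)^2\le1-\eps.\qedhere$$
\end{proof}

For the next three lemmas we fix a finite word $w$ and an integer $1\le n\le\DC(w)$, and we write
$$f=\PP_x[w],\qquad U=\sum_{t<n}\PP_x(X_t=x,\ W\in[w]).$$
Recall that $\sum_{t<n}\PP_x[w^{(t)}]\le1$, by Lemma \ref{lem:suffix}.

\begin{lemma}\label{lem:tail}
Let $h_j$ be the probability that $j$ excursions are completed before time $n$ and together form a prefix of $w$. Then $U\le jf+h_j$.
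\end{lemma}

\begin{proof}
The first $j$ visits to $x$ contribute at most $jf$. A later visit at time $t$ is preceded by $j$ excursions, so it contributes at most $h_j\PP_x[w^{(t)}]$.
\end{proof}

\begin{definition}\label{def:renewal}
Suppose that $\eps<1$, and let $v=v(x)$ attain the maximum that defines $\eps$. Let $\tau$ be the length of the longest common prefix of $W$ and $v^\infty$. A time $t$ is a \emph{renewal} if $X_t=x$, $t\le\tau$, and $|v|$ divides $t$. We let $\eta=\eta(x)$ be the probability that $0$ is the only renewal.
\end{definition}

The gaps between renewals are independent and identically distributed, and each is infinite with probability $\eta\le\eps$. If $\eta=0$, then $\tau=\infty$ almost surely. Otherwise, let $S_j$ be the sum of $j$ independent gaps, each conditioned to be finite. Let $Y$ be independent of these, with the law of $\tau$ given that $0$ is the only renewal. If $J$ is the number of renewals, then for each finite $R$,
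\begin{equation}\label{eq:beta}
\PP_x(J=j,\ \tau=R)=\eta(1-\eta)^{j-1}\beta_j,\quad\text{where }\beta_j=\PP(S_{j-1}+Y=R).
\end{equation}
Since $S_j$ is strictly increasing in $j$, we have $\sum_j\beta_j\le1$. Hence in both cases $\PP_x(\tau=R)\le\eta$, and in particular
\begin{equation}\label{eq:atom}
\PP_x[w']\le\eta\quad\text{whenever $w'$ is not a prefix of $v^\infty$.}
\end{equation}

\begin{lemma}\label{lem:periodic}
Suppose that $\eps<1$, and let $R$ be the length of the longest common prefix of $w$ and $v^\infty$.
\begin{enumerate}
\item If $R=|w|$, then $U\le f+\eps/(1-\eps)$.
\item If $R<|w|$, then with $\mu=\max_y\PP_y[w^{(R+1)}]$ we have
$$U\le\frac{\eps}{1-\eps}+\mu\sum_{j\ge1}j\eta(1-\eta)^{j-1}\beta_j,$$
where the sum is read as $0$ if $\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_t$ be the probability that $X_t=x$ and that the first $t$ letters printed are those of $w$. Then $U=\sum_{t<n}\alpha_t\PP_x[w^{(t)}]$.

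If $t>R$, then $\alpha_t\le\eps$ by \eqref{eq:atom}. Now let $t\le R$ with $|v|\nmid t$. After a visit to $x$ at time $t$, the next $|v|$ letters form $v$ with probability at least $1-\eps$. The corresponding letters of $v^\infty$ form a different cyclic shift of $v$. So \eqref{eq:atom} gives $\alpha_t(1-\eps)\le\eps$. Consequently these two kinds of times contribute at most $\eps/(1-\eps)$ to $U$.

It remains to consider the multiples $t\le R$ of $|v|$. If $R=|w|$, then $w^{(t)}$ is a prefix of $w$ for each of them. So only $t=0$ is less than $n$, and it contributes $f$. If $R<|w|$, then on the event $W\in[w]$ we have $\tau=R$, and each visit to $x$ at such a time is a renewal. Conditioning on the first $R+1$ steps, we see that these times contribute at most $\mu\,\EE_x(J;\ \tau=R)$. Now apply \eqref{eq:beta}.
\end{proof}

We will use the estimate
\begin{equation}\label{eq:e}
j\eta(1-\eta)^{j-1}\le\frac{j\eta\,e^{-j\eta}}{1-\eta}\le\frac1{e(1-\eta)}.
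\end{equation}

\begin{lemma}\label{lem:60}
We have $U\le1/e+60f$.
\end{lemma}

\begin{proof}
Suppose that $U>1/e+60f$. Lemmas \ref{lem:commute} and \ref{lem:tail} with $j=60$ give $e^{-15\eps}>1/e$, so that $\eps<1/15$. The first case of Lemma \ref{lem:periodic} would give $U\le f+1/14$, so we are in the second. By \eqref{eq:e},
$$U\le\frac{\eps}{1-\eps}+\frac1{e(1-\eps)}\le\frac1e+\frac32\eps.$$
Hence $f<\eps/40$, and in particular $\eps>0$. Applying Lemmas \ref{lem:commute} and \ref{lem:tail} again, with $j=2\lceil4/\eps\rceil$, we obtain
$$U\le\Big(\frac8\eps+2\Big)f+e^{-2}\le\frac15+e^{-2}+2f<\frac1e+60f,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Start the machine at $x_0$, and fix a state $x$. For $s<m$, let $\gamma_s$ be the probability that the first visit to $x$ occurs at time $s$ and that the first $s$ letters printed are those of $a$. Let $f_s$ and $U_s$ be the quantities $f$ and $U$ for $w=a^{(s)}$ and $n=m-s$; Lemma \ref{lem:suffix} shows that $n\le\DC(w)$. Then
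\begin{equation}\label{eq:first}
U(x)=\sum_{s<m}\gamma_sU_s,\qquad\sum_{s<m}\gamma_s\le1,\qquad\sum_{s<m}\gamma_sf_s\le p.
\end{equation}
It follows from Lemma \ref{lem:60} that
\begin{equation}\label{eq:Ux}
U(x)\le1/e+60p.
\end{equation}
Summing over $x$ and using Lemma \ref{lem:sum}, we obtain $(m-60d)p\le d/e$.
\end{proof}

\section{Words of Large Complexity}\label{sec:large}

In this section we prove Theorem \ref{thm:exact}. We first show that a machine which beats Example \ref{ex:cycle} must be close to a single cycle. We then show that departures from that cycle lose more probability than they gain.

Suppose that the theorem fails for some $d$. Then there is a sequence of words $a$ and machines $T$ of order $d$ with
$$m=\DC(a),\qquad k=\lceil m/d\rceil\to\infty,\qquad p=\PP_{x_0}[a]>g_k.$$
Passing to a subsequence, we may assume that $x_0$ is fixed and that $T$ converges to a machine $T^*$. All limits are taken along this sequence, and $\kappa$ denotes a positive constant that may change from line to line.

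By Lemma \ref{lem:sum} we have $p=O(1/k)$ and $\sum_xU(x)=mp\ge d/e-o(1)$. Comparing with \eqref{eq:Ux}, we find that
\begin{equation}\label{eq:tight}
kp\to1/e,\qquad U(x)\to1/e\quad\text{for every state }x.
\end{equation}

\begin{lemma}\label{lem:near}
For each state $x$ the following hold, in the notation of \eqref{eq:first}.
\begin{enumerate}
\item $\sum_s\gamma_s\to1$ and $\eps(x)=O(1/k)$.
\item There is an $s$ with $\gamma_s>0$ such that $w=a^{(s)}$ falls under the second case of Lemma \ref{lem:periodic}, with $\eta>0$, $\mu\to1$ and $\sum_{j\ge1/(2\eta)}\beta_j\to1$.
\item The machine $T^*$ returns to $x$ with positive probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=\lfloor k/2\rfloor$, and let $h_j$ be the largest of the corresponding probabilities in Lemma \ref{lem:tail} for the words $a^{(s)}$. By \eqref{eq:first} we have $U(x)\le jp+h_j$, so \eqref{eq:tight} gives $h_j\ge1/(2e)-o(1)$. Lemma \ref{lem:commute} now yields $\eps(x)=O(1/k)$.

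If $j$ excursions are completed within $m\le3jd$ steps, then at least half of them have length at most $6d$. By Markov's inequality, an excursion of length at most $6d$ therefore has probability at least $h_j/2$. This proves 3.

Next, $\sum_s\gamma_s(U_s-61f_s)\ge1/e-o(1)$, while $U_s-61f_s\le1/e-f_s$ by Lemma \ref{lem:60}. Hence $\sum_s\gamma_s\to1$, and we can choose $s$ with $\gamma_s>0$, $f_s\to0$ and $U_s\to1/e$. Since $\eps\to0$, this excludes both the first case of Lemma \ref{lem:periodic} and the case $\eta=0$. By \eqref{eq:e}, the coefficient of $\beta_i$ in the second case is at most $1/e+o(1)$ for all $i$. For $i<1/(2\eta)$ it is at most $e^{-1/2}/2+o(1)$, and $e^{-1/2}/2<1/e$. As $\sum_i\beta_i\le1$ and $\mu\le1$, statement 2 follows.
\end{proof}

For a machine started at $x$, let $\mc E_n$ be the event that the first $n$ gaps between renewals are finite. Thus $\PP_x(\mc E_n)=(1-\eta(x))^n$, where $\eta(x)=O(1/k)$. The next proof uses a classical inequality for renewal sequences \cite{Ki}, in the manner of Blackwell and Freedman \cite{BF}.

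\begin{lemma}\label{lem:perm}
The machine $T^*$ is deterministic, and its transitions form a permutation $\sigma$ of the states. Moreover, for each state $x$, each fixed $\theta>0$, and $n=\lceil\theta k\rceil$, we have
$$\EE_x\big(\#\{t<n: X_t\ne\sigma^t(x)\};\ \mc E_n\big)=o(k).$$
\end{lemma}

\begin{proof}
Fix $x$, and let $r_i$ be the probability that $S_j=i$ for some $j\ge0$. Conditioning on $Y$ in Lemma \ref{lem:near}, we find an integer $t\ge1/(2\eta)-1\ge\kappa k$ with $r_t\to1$. For $0\le i\le t$, the sums $S_j$ hit $i$ and miss $t$ with probability $r_i(1-r_{t-i})$, which is therefore at most $1-r_t$. Using this for both $i$ and $t-i$, we get
\begin{equation}\label{eq:01}
r_i(1-r_i)\le r_i(1-r_{t-i})+r_{t-i}(1-r_i)\le2(1-r_t)=o(1).
\end{equation}

Since $\eps\to0$, for each fixed $i$ the number $r_i$ tends to the probability that $T^*$, started at $x$, is at $x$ at time $i$. By \eqref{eq:01} that probability is $0$ or $1$. In view of Lemma \ref{lem:near}, the return time of $T^*$ to $x$ is a constant $\ell$. So $x$ is recurrent with period $\ell$, and it has stationary probability $1/\ell$ in its class. This is the stationary probability of its whole cyclic subclass, which must therefore be $\{x\}$. As $x$ is arbitrary, the transitions of $T^*$ form a permutation. With probability $1-o(1)$ an excursion from $x$ has length $\ell$ and is a power of $v(x)$. Hence $T^*$ is deterministic, and for large $k$ it prints $v(x)^\infty$ from $x$.

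We have $r_\ell\to1$ and $r_{i+i'}\ge r_ir_{i'}$. By \eqref{eq:01}, each $r_i$ with $i\le t$ is within $o(1)$ of $0$ or $1$. Induction on $j$ now gives $r_{j\ell}=1-o(1)$, uniformly for $j\ell\le t$. The same holds for $j\ell<n$, since such a number is a sum of boundedly many multiples of $\ell$ not exceeding $t$. Given $\mc E_n$, the first $n$ gaps are independent and conditioned to be finite. So each time $j\ell<n$ is, with conditional probability $1-o(1)$, a renewal followed by the $\ell$ transitions of $T^*$. The last assertion follows.
\end{proof}

\begin{lemma}\label{lem:cycle}
The permutation $\sigma$ is a single cycle, and each transition of $T^*$ has probability $1-O(1/k)$ in $T$.
\end{lemma}

\begin{proof}
Start at any state $x$. Put $\mc E=\mc E_{2kd}$, so that $\PP_x(\mc E)\ge\kappa$, and let $\zeta$ be the first time with $X_\zeta\ne\sigma^\zeta(x)$. Fix $\theta\in(0,1)$, suppose that $\zeta\le kd$, and apply Lemma \ref{lem:perm} from the state $X_\zeta$. With conditional probability at least $1-C\theta-o(1)$, where $C$ does not depend on $\theta$, we have
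$$X_t=\sigma^{t-\zeta}(X_\zeta)\ne\sigma^t(x)$$
for at least $\theta k/2$ times $t<2kd$. By Lemma \ref{lem:perm} applied from $x$, this happens together with $\mc E$ only with probability $o(1)$. Since $\theta$ is arbitrary,
\begin{equation}\label{eq:zeta}
\PP_x(\mc E,\ \zeta\le kd)\to0.
\end{equation}

On the event $\mc E\cap\{\zeta>kd\}$, which has probability at least $\kappa$, the first $kd$ transitions are those of $T^*$. Each transition on the cycle of $x$ is then used at least $k$ times, so it has probability $1-O(1/k)$. Finally, by Lemma \ref{lem:near}, every state is visited from $x_0$ before time $m\le kd$ with probability tending to $1$. Hence every state lies on the cycle of $x_0$.
\end{proof}

We now label the states $0,\ldots,d-1$, so that $x_0=0$ and $\sigma(y)=y+1$ modulo $d$. Write $v=v(0)$, and let $\bar v=v^{d/|v|}$ be the word printed in one circuit. From state $y$ the machine $T^*$ prints $v_y^\infty$, where $v_y=v(y)$ is the $y$th cyclic shift of $v$. Let $A_y$ be the probability that $T$, started at $0$, prints $\bar v$ and is at $y$ at time $d$. We abbreviate $A_0$ to $A$, and note that $A=1-O(1/k)$.

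\begin{lemma}\label{lem:slip}
If $y\ne0$ and $|v|$ divides $y$, then $A_y=o(1/k)$.
\end{lemma}

\begin{proof}
For $j<k$, consider the following event. The machine prints $\bar v$ and returns to $0$, $j$ times in succession. It then prints $\bar v$ and arrives at $y$, and after that it follows $T^*$ for $3kd$ circuits. These $k$ events are disjoint, and each has probability at least $\kappa A_y$. Since $|v|$ divides $y$, the visits to $0$ during the last stage are renewals. So each event is contained in $\mc E\cap\{\zeta\le kd\}$, and \eqref{eq:zeta} applies.
\end{proof}

Having described the machine, we turn to the word.

\begin{lemma}\label{lem:word}
For large $k$ we have $a=\bar v^{\,k-1}z$, where $z$ does not occur in $v^\infty$, and the longest common prefix of $z$ and $v^\infty$ has length $r<2d$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:near} to $x=0$, where necessarily $s=0$. The longest common prefix of $a$ and $v^\infty$ has length $R<|a|$, and the word $b=a^{(R+1)}$ satisfies $\PP_y[b]\to1$ for some state $y$. Each term in the sum defining $U(y)$ is at most $p$. The terms for which $a^{(t)}$ is incomparable with $b$ add up to at most $1-\PP_y[b]$. So \eqref{eq:tight} shows that
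\begin{equation}\label{eq:many}
\#\{t<m: a^{(t)}\text{ is comparable with }b\}\to\infty.
\end{equation}
By Lemma \ref{lem:suffix}, the time $R+1$ is not essential. Hence $R\ge m-1\ge(k-1)d$, which gives $a=\bar v^{\,k-1}z$ with $r=R-(k-1)d$.

The words $a^{(t)}$ with $t\le R-|v|$ are pairwise incomparable. Indeed, two of them either begin with different cyclic shifts of $v$, or break the period $|v|$ at different places. So $m>R-|v|$, and therefore $r<2d$.

Suppose that $z$ occurs in $v^\infty$. Then $z$ has period $|v|$, and since the $(R+1)$th letter of $a$ breaks this period, we have $r<|v|$. If $|z|\le R-d$, then $z$ is a prefix of $a^{(t)}$ for some $t<|v|$. This contradicts Lemma \ref{lem:suffix}, because the time $(k-1)d$ is essential. Thus $|z|>R-d$, so $b$ has period $|v|$ and length greater than $R-2d$. For $2d\le t\le R-|v|$, the first $R-t+1$ letters of $a^{(t)}$ do not have period $|v|$, so $a^{(t)}$ is incomparable with $b$. At most $3d$ essential times remain, contrary to \eqref{eq:many}.
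\end{proof}

We can now prove Theorem \ref{thm:exact}, which we restate in the notation of this section.

\begin{theorem}\label{thm:restated}
For fixed $d$ and all sufficiently large $k$, every word $a$ with $(k-1)d<\DC(a)\le kd$ satisfies $\Omega(a,d)\le g_k$. Equality holds for the one-tick words.
\end{theorem}

\begin{proof}
The second statement follows from the first and Example \ref{ex:cycle}. For the first, we derive a contradiction from the sequence considered above.

Let $G$ be the union of the sets $[\bar v^{\,j}z]$, $j\ge0$. A word in the $j$th of these sets agrees with $v^\infty$ in exactly its first $jd+r$ letters, so the union is disjoint. Set
$$\phi(y)=\PP_y(W\in G),\qquad B=\sum_{y\ne0}A_y\phi(y),\qquad\chi=(1-A)(1-\phi(0)).$$
Conditioning on the first $d$ steps gives $\phi(0)=\PP_0[z]+A\phi(0)+B$, so that $\PP_0[z]\le1-A-\chi$. Now split the event $W\in[a]$ according to the first of the times $d,2d,\ldots,(k-1)d$ at which the state is not $0$, if there is one. We obtain
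\begin{equation}\label{eq:main}
p\le A^{k-1}\PP_0[z]+B\le(1-A-\chi)A^{k-1}+B.
\end{equation}
Here $(1-A)A^{k-1}\le g_k$ and $A^{k-1}\ge\kappa$. It therefore suffices to show that $B\le o(1)\chi$.

We first check that $\phi(y)\to0$ for each $y\ne0$. If $|v|\nmid y$, then neither $z$ nor $\bar v$ is a prefix of $v_y^\infty$, so $\phi(y)\le2\eta(y)=o(1)$ by \eqref{eq:atom}. Combined with Lemma \ref{lem:slip}, this gives $B=o(1/k)$. Then \eqref{eq:main} yields $g_k<\phi(0)g_k+o(1/k)$, so $\phi(0)\to1$. If $|v|$ divides $y$, let the machine follow $T^*$ from $0$ to $y$ and then print a word of $G$. The result agrees with $v^\infty$ in a number of letters congruent to $y+r$ modulo $d$, so it is not in $G$. Hence $(1-o(1))\phi(y)\le1-\phi(0)=o(1)$.

Fix $y\ne0$. We show that $A_y\phi(y)\le o(1)\chi$, distinguishing two cases.

\emph{Case 1: either $r<d$, or $z^{(d)}$ is not a prefix of $v_y^\infty$.} Let $G'=G$ if $r<d$, and let $G'=G\cup[z^{(d)}]$ otherwise. Then $\PP_y(W\in G')=o(1)$, by \eqref{eq:atom}. Since $r<2d$, a word outside $G'$ is not in $G$ after any positive power of $\bar v$ is placed in front of it. Consider the runs that print $\bar v$ and return to $0$ some number $j$ of times, then print $\bar v$ and arrive at $y$, and then print a word outside $G'$. They show that
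$$1-\phi(0)\ge\sum_{j\ge0}A^jA_y(1-o(1)).$$
Thus $A_y\le(1+o(1))\chi$, and the claim follows from $\phi(y)\to0$.

\emph{Case 2: $r\ge d$, and $z^{(d)}$ is a prefix of $v_y^\infty$.} The longest common prefix of $v^\infty$ and $v_y^\infty$ then has length $r-d<d$, and every word of $G$ begins with $\bar v$. Consider the runs that print $\bar v$ and return to $0$ some number $j$ of times, then follow $T^*$ to $y$, and then print a word of $G$. Their output agrees with $v^\infty$ in exactly its first $jd+y+r-d$ letters. So these events are disjoint, and the output is not in $G$. Therefore
$$1-\phi(0)\ge\sum_{j\ge0}A^j(1-o(1))\phi(y).$$
Thus $\phi(y)\le(1+o(1))\chi$, and the claim follows from $A_y\le1-A\to0$.

Summing over $y$ gives $B\le o(1)\chi$. By \eqref{eq:main} we have $p\le g_k$ for large $k$, which is the desired contradiction.
\end{proof}

\begin{remark}
Case 2 does not arise for the one-tick word, since there $|v|=1$. It describes a machine that produces the break in periodicity by jumping to another part of its own cycle. Such a jump can occasionally be undone, but only through a transition that causes errors in every circuit.
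\end{remark}

\section{Long Words}\label{sec:long}

In this section we prove Theorem \ref{thm:long}. We remove the states one at a time by conditioning on the last visit, as in the loop erasure arguments of \cite{NPZ}. To deal with the phenomenon of Example \ref{ex:insert}, we keep track of the side of the target on which the output falls.

Order $\Sigma$, and order the infinite words lexicographically. The \emph{profile} of a random infinite word $W$ with respect to $\omega$ is the probability vector
$$(D,V,H)=\big(\PP(W<\omega),\ \PP(W=\omega),\ \PP(W>\omega)\big).$$

\begin{definition}
For $M\in\mathbb N$, let $\mc K_M$ be the set of probability vectors $(D,V,H)$ such that
$$V+(1-\lambda)\max\{D,H\}\le\Big(1-\frac\lambda M\Big)^M\quad\text{for all }\lambda\in[0,1].$$
\end{definition}

The sets $\mc K_M$ are convex, and they increase with $M$. By Bernoulli's inequality they contain every probability vector with $V=0$. Taking $\lambda=1$, we see that $V\le(1-1/M)^M$ on $\mc K_M$.

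\begin{lemma}\label{lem:step}
Let $M\ge200$ and $\rho\in\mc K_{M-1}$. Let $\xi=(D,V,H)$ and $\xi_\pm=(D_\pm,V_\pm,H_\pm)$ be probability vectors with $D_++V_+\le D$ and $H_-+V_-\le H$. If
$$\xi=(1-q_+-q_-)\rho+q_+\xi_++q_-\xi_-,\qquad q_\pm\ge0,\quad q_++q_-<1,$$
then $\xi\in\mc K_M$.
\end{lemma}

\begin{proof}
Suppose not. By symmetry we may assume that $D\ge H$. Choose $\lambda\in[0,1]$ to maximise $V+(1-\lambda)D-(1-\lambda/M)^M$, and put $b=(1-\lambda/M)^M$. Then $V+(1-\lambda)D>b$, and so $\lambda>0$.

We claim that there is an $S>0$ with
\begin{equation}\label{eq:S}
1-H\ge S\qquad\text{and}\qquad\big(1+(1-\lambda)S\big)^2\le4bS.
\end{equation}
If $\lambda=1$, then $V>b$ and $1-H\ge(1+V)/2$, and we take $S=(1+b)/2$. The second inequality holds because $b\ge0.995^{200}>0.3669$.

If $\lambda<1$, then the derivative in $\lambda$ vanishes, so $D=(1-\lambda/M)^{M-1}\ge b$. Hence $1-H=V+D>(1+\lambda)b$, and we take $S=(1+\lambda)b$. The second inequality becomes $1/b+1-\lambda^2\le2\sqrt{1+\lambda}$. It follows from
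$$\frac1b\le e^{\lambda+\lambda^2/M}\le1+\lambda+\Big(e-2+\frac3M\Big)\lambda^2\le1+\lambda+\frac34\lambda^2$$
and $2\sqrt{1+\lambda}\ge2+\lambda-\lambda^2/4$. This proves \eqref{eq:S}.

Put $q=q_+$, and write $\xi=(1-q)\xi'+q\xi_+$, where $\xi'=(D',V',H')$ is a convex combination of $\rho$ and $\xi_-$. From $D_++V_+\le D$ we obtain
\begin{equation}\label{eq:two}
qV_+\le(1-q)(D'-D),\qquad qV_+\le qD.
\end{equation}
If $q\ge\lambda$, then the first of these gives
$$V+(1-\lambda)D\le(1-q)(V'+D')+(q-\lambda)D\le1-\lambda\le b,$$
a contradiction. So $\lambda'=\lambda-q>0$. Averaging the inequalities \eqref{eq:two} with weights $1-\lambda'$ and $\lambda'$, we find that
\begin{equation}\label{eq:lin}
V+(1-\lambda)D\le(1-q)\big(V'+(1-\lambda')D'\big).
\end{equation}

The right side of \eqref{eq:lin} is linear in $\xi'$. At $\xi'=\rho$ it is at most
$$(1-q)\Big(1-\frac{\lambda-q}{M-1}\Big)^{M-1}\le b,$$
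by the arithmetic--geometric mean inequality. At $\xi'=\xi_-$ we have $V_-\le H\le1-S$, so it is at most
$$(1-q)(1-\lambda'S)=\frac{(S-qS)(1-\lambda S+qS)}{S}\le\frac{(1+(1-\lambda)S)^2}{4S}\le b.$$
Hence $V+(1-\lambda)D\le b$, which is again a contradiction.
\end{proof}

The first part of Theorem \ref{thm:long} is contained in the next result.

\begin{theorem}\label{thm:infinite}
Let $\omega$ be an infinite word with $\DC(\omega)>d$. For every machine of order $d$ and every initial state $x$, the profile $\xi$ of the output with respect to $\omega$ lies in $\mc K_{d+199}$.
\end{theorem}

\begin{proof}
Suppose first that $x$ is recurrent. If $\eps(x)>0$, then $V=0$ by Lemma \ref{lem:commute}. If $\eps(x)=0$, then $W=v^\infty$ almost surely. The shortest excursion has length at most $d$ and is a power of $v$, so $|v|\le d$. Thus $\omega\ne v^\infty$, and again $V=0$. This settles the case $d=1$, and we proceed by induction on $d$.

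Let $x$ be transient. For $y\ne x$, let $h(y)$ be the probability of never visiting $x$ from $y$. On the states with $h(y)>0$, the matrices with entries $T_c(y,y')h(y')/h(y)$ form a machine of order at most $d-1$. Given that there is no return to $x$, the original machine prints one letter and then evolves as this smaller machine. If that letter is not the first letter of $\omega$, the conditional profile has $V=0$. Otherwise it is a profile of the smaller machine with respect to $\omega^{(1)}$, and $\DC(\omega^{(1)})>d-1$. By induction and convexity, the profile $\rho$ given no return lies in $\mc K_{d+198}$.

Given that the first excursion is $c$, the output has the law of $cW$. If $c\omega=\omega$, then $cW$ has profile $\xi$. If $c\omega>\omega$, then $cW\le\omega$ implies $W<\omega$, so the first two entries of the profile of $cW$ have sum at most $D$. The case $c\omega<\omega$ is symmetric. Grouping the excursions accordingly, we obtain
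$$\xi=(1-q_0-q_+-q_-)\rho+q_0\xi+q_+\xi_++q_-\xi_-,$$
where $q_0+q_++q_-<1$ and $\xi_\pm$ are as in Lemma \ref{lem:step}. Subtract $q_0\xi$, divide by $1-q_0$, and apply that lemma.
\end{proof}

\begin{remark}
The constant $1/e$ cannot be lowered. For $d\ge2$ the word $0^{d-1}10^\infty$ has complexity $d+1$. Following the one-way model of \cite{BVW}, place $d$ states in a row. Give each of the first $d-1$ states a loop of probability $1/d$, and make the last state absorbing. Let the transition into the last state print $1$, and let all others print $0$. The word is printed precisely when exactly one of the first $d-1$ loops is traversed, and only once. This has probability $(1-1/d)^d$.
\end{remark}

It remains to pass from infinite words to finite ones.

\begin{proof}[Proof of Theorem \ref{thm:long}, part 2]
Let $L=|a|$ and $m=\DC(a)$. If $m\ge3d$, then $\Omega(a,d)\le1/3$ by Lemma \ref{lem:sum}. So assume that $a$ is a prefix of $\omega=uv^\infty$, where $|u|+|v|=m<3d$. Then $v$ is primitive and $\DC(\omega)=m>d$. Fix a machine $T$ of order $d$ and an initial state, and let $p$ be the probability of printing $a$.

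Put $\delta=1/(12M)$. Say that a state $y$ \emph{follows} a cyclic shift $v'$ of $v$ for $n$ steps if, from $y$, the first $n$ letters printed are those of $(v')^\infty$ with probability at least $1-\delta$. For $n\ge|v|$, a state follows at most one shift. If $y$ follows $v'$ for $n$ steps, then some successor of $y$ follows the next shift for $n-1$ steps.

If no state follows a shift for $4d$ steps, put $F=\emptyset$ and $T'=T$. Otherwise, let $F$ be the set of states that follow some shift for $3d$ steps. In this case there are states $y_0,\ldots,y_d\in F$ that follow successive shifts. Two of them coincide, and so every shift is followed by some state of $F$. Define $T'$ by changing the transitions out of $F$: a state that follows $v'$ prints the first letter of $v'$ and passes to a fixed state of $F$ that follows the next shift. From such a state, $T'$ prints $(v')^\infty$.

Couple $T$ and $T'$ until the first time $t$ at which they are in $F$. Suppose that $t\le L-3d$, that the first $t$ letters are those of $a$, and that $X_t$ follows $v'$. If the next $3d$ letters of $a$ are those of $(v')^\infty$, then $\omega^{(t)}=(v')^\infty$, because $3d>|u|+|v|$. In that case $T'$ prints $\omega$. If they are not, then $T$ completes $a$ with conditional probability at most $\delta$.

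Now consider the runs with $t>L-3d$. Let $n=\lfloor(L-3d)/(4d)\rfloor$. At each time $|u|+4di$ with $0\le i<n$ the state is outside $F$, so the next $4d$ letters are correct with conditional probability at most $1-\delta$. Since $n\ge12M\log(12M)$, these runs contribute at most $(1-\delta)^n\le\delta$ to $p$.

Applying Theorem \ref{thm:infinite} to $T'$, we conclude that
$$p\le\Big(1-\frac1M\Big)^M+2\delta\le\frac1e-\frac1{e(2M+1)}+\frac1{6M}<\frac1e.\qedhere$$
\end{proof}

\begin{thebibliography}{9}

\bibitem{BVW} C. Budroni, G. Vitagliano, M.~P. Woods, Ticking-clock performance enhanced by nonclassical temporal correlations, Phys. Rev. Research 3 (2021) 033051.

\bibitem{VB} L.~B. Vieira, C. Budroni, Temporal correlations in the simplest measurement sequences, Quantum 6 (2022) 623.

\bibitem{WBN} M. Weilenmann, C. Budroni, M. Navascu\'es, Optimization of time-ordered processes in the finite and asymptotic regime, PRX Quantum 5 (2024) 020351.

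\bibitem{NPZ} J. Norris, Y. Peres, A. Zhai, Surprise probabilities in Markov chains, Combin. Probab. Comput. 26 (2017) 603--627.

\bibitem{Lo} M. Lothaire, Combinatorics on Words, Addison-Wesley, Reading, MA, 1983.

\bibitem{SBG} C. Spee, C. Budroni, O. G\"uhne, Simulating extremal temporal correlations, New J. Phys. 22 (2020) 103037.

\bibitem{Ki} J.~F.~C. Kingman, Regenerative Phenomena, Wiley, London, 1972.

\bibitem{BF} D. Blackwell, D. Freedman, On the local behavior of Markov transition probabilities, Ann. Math. Statist. 39 (1968) 2123--2127.

\end{thebibliography}

\end{document}
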